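\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Corona theorem with a parameter]{The corona theorem with a continuous parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
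We prove that the solutions in Carleson's corona theorem can be chosen to depend continuously on the data in the topology of locally uniform convergence. This gives the corona theorem for the algebra $H^\infty(C(K))$, with no compactness assumption on the range of the data. More generally, for a unital $C^*$-algebra $A$ the corona theorem holds in $H^\infty(A)$ if and only if $A$ is subhomogeneous.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{58pt}\setlength{\leftmargin}{66pt}\setlength{\itemsep}{4pt}\renewcommand{\makelabel}[1]{#1\hfill}}
\item[$\D$, $\T$] the open unit disc and its boundary; $m$ is Lebesgue measure on $\T$ of total mass $1$;
\item[$\Delta$] the operator $\p\db$, one quarter of the usual Laplacian;
\item[$E$] either $\C^N$ or $\ell^2$, with norm $|\cdot|$ and inner product $\La\cdot,\cdot\Ra$, linear in the first argument;
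\item[$g\cdot h$] the bilinear pairing $\sum_k g_kh_k$ on $E$;
\item[$x\wedge y$] exterior product, an element of the Hilbert space $\Lambda^2E$, in which
$\La x\wedge y,x_1\wedge y_1\Ra=\La x,x_1\Ra\La y,y_1\Ra-\La x,y_1\Ra\La y,x_1\Ra$;
\item[$\cO_E$] analytic functions $\D\to E$, with the (metrizable) topology of uniform convergence on compact sets;
\item[$\cC_\delta$] corona data, $\cC_\delta:=\{f\in\cO_E:\delta\le|f(z)|\le1\text{ for all }z\in\D\}$, with the topology of $\cO_E$;
\item[$L^p_E$, $H^p_E$] Lebesgue and Hardy spaces of $E$-valued functions on $\T$; Hardy functions are identified with their extensions to $\D$;
\item[$\hat h(k)$] the $k$th Fourier coefficient of $h$;
\item[$H^\infty(A)$] bounded analytic functions on $\D$ with values in a Banach space $A$;
\item[$M_n$] complex $n\times n$ matrices.
\end{list}

\setcounter{section}{-1}

\section{Introduction and results}

This paper is concerned with the way a solution of the Bezout equation
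\[
g(z)\cdot f(z)=1,\qquad z\in\D,
\]
depends on the data $f$. By Carleson's corona theorem \cite{Ca}, the equation has a bounded analytic solution for every $f\in\cC_\delta$. The estimate $|g|\le C\delta^{-2}\ln(e/\delta)$, which does not depend on $\dim E$, is due to V.~A.~Tolokonnikov and A.~Uchiyama; see \cite{To}. Solutions are far from unique, so when the data vary continuously with a parameter $x$ one has to ask whether the solutions can be made to do the same.

Let $x$ run over a compact Hausdorff space $K$. A bounded continuous function on $\D\times K$ that is analytic in $z$ is the same thing as an element of $H^\infty(C(K))$. Thus our question is the corona problem for this algebra. It is the self-adjoint case of the corona problem for $H^\infty(A)$ with a uniform algebra $A$, as formulated for example in \cite[Section 7]{Br3}.

The known solutions all require more of the data. S.~Treil and B.~D.~Wick \cite{TW2} solved the problem when $x\mapsto f(\cdot,x)$ is continuous in the \emph{norm} of $H^\infty$. They deduced the corona theorem for $H^\infty(C^r(K))$ with $r\ge1$, but their argument does not reach $r=0$. A.~Brudnyi \cite{Br1} proved the corona theorem for functions with relatively compact range in any commutative unital Banach algebra $A$. For $A=C(K)$ this again means norm continuity in $x$, by the Arzel\`a--Ascoli theorem. For general data there is a reduction to local solvability on the maximal ideal space of $H^\infty$; see \cite[Theorem 7.1]{Br3}, and \cite{BW} for related work on the polydisc.

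Norm continuity is a severe restriction. The singular inner functions $\exp\bigl(x\frac{z+1}{z-1}\bigr)$, $0\le x\le1$, form an element of $H^\infty(C[0,1])$, yet any two of them are at distance $2$ in $H^\infty$. To our knowledge, the corona problem has been open even for $H^\infty(C[0,1])$.

Our first result solves it for all parameter spaces at once.

\begin{thm}\label{t0.1}
For every $\delta\in(0,1]$ there is a continuous map $\cC_\delta\to\cO_E$, $f\mapsto g_f$, such that
\[
g_f(z)\cdot f(z)=1,\qquad |g_f(z)|\le\frac{18}{\delta^2}\ln\frac e\delta
\]
for all $f\in\cC_\delta$ and $z\in\D$.
\end{thm}

\begin{cor}\label{c0.2}
Let $X$ be a topological space. Let $f:\D\times X\to E$ be continuous and analytic in the first variable, with $0<\delta\le|f|\le1$. Then there is a continuous $g:\D\times X\to E$, analytic in the first variable, such that $g\cdot f\equiv1$ and $|g|\le18\delta^{-2}\ln(e/\delta)$.

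In particular, for every compact Hausdorff space $K$ the set $\D\times K$ is dense in the maximal ideal space of $H^\infty(C(K))$.
\end{cor}

The question makes sense with $C(K)$ replaced by any unital $C^*$-algebra $A$. For $F_1,\dots,F_N\in H^\infty(A)$ the corona condition becomes
\begin{equation}\label{C}
\sum_{k=1}^NF_k(z)^*F_k(z)\ge\delta^2I\qquad\text{for some }\delta>0\text{ and all }z\in\D,
\end{equation}
and one looks for $G_1,\dots,G_N\in H^\infty(A)$ with
\begin{equation}\label{B}
\sum_{k=1}^NG_k(z)F_k(z)=I\qquad\text{for all }z\in\D.
\end{equation}
For the algebra of all operators on a Hilbert space this is the problem of B.~Sz.-Nagy \cite{SN}. The answer is positive for $A=M_n$ (P.~A.~Fuhrmann \cite{Fu}) and negative in infinite dimensions (S.~Treil \cite{Tr1}). Data with relatively compact range are studied in \cite{Vi,Br2}.

Recall that $A$ is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded by a finite number. Our second result determines all the algebras for which the answer is positive.

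\begin{thm}\label{t0.3}
For a unital $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is subhomogeneous;
\item for every $N$, equation \eqref{B} has a solution in $H^\infty(A)$ whenever $F_1,\dots,F_N\in H^\infty(A)$ satisfy \eqref{C};
\item the same holds for $N=2$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r0.4}
We obtain Theorem \ref{t0.1} from Michael's selection theorem. That theorem does not apply to the set of all solutions of norm at most $C$, because this set is not lower semicontinuous in $f$. Indeed, $f_n=(1,z^n)/\sqrt2$ tends to $f=(1,0)/\sqrt2$ in $\cO_E$. A solution for $f_n$ has the form $g=(\sqrt2-z^nt,\,t)$, so
\[
\|g\|_\infty^2\ge\|g\|_2^2\ge2+2|t(0)|^2 .
\]
Hence, for $C>\sqrt2$, the solution $(\sqrt2,\sqrt{C^2-2})$ for $f$ is not a limit of solutions for $f_n$ of norm at most $C$.

We therefore replace the norm bound by a convex constraint that depends on the value of $f$. The constraint is chosen so that its support function is subharmonic, and the main point of the paper is that this forces lower semicontinuity (Lemmas \ref{l2.1} and \ref{l3.3}).
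\end{rem}

\begin{rem}\label{r0.5}
Constraints of this kind have been used to prove the corona theorem itself. They go back to B.~Berndtsson and T.~J.~Ransford \cite{BR} and Z.~S\l odkowski \cite{Sl}; for the combination with duality see Berndtsson \cite{Be}. Lemma \ref{l1.3} below is an explicit vector version of that construction. Its mechanism, the control of the curvature of the line bundle spanned by $f$ by the Laplacian of a bounded subharmonic function, is also the one in \cite{TW1}. What matters for us is that this subharmonic function depends on $f$ pointwise.
\end{rem}

\begin{rem}\label{r0.6}
Michael's theorem relies on partitions of unity, so the method says nothing about non-self-adjoint uniform algebras. For $A=H^\infty$ one gets the corona problem in the bidisc; see \cite{Pr} for recent counterexamples on products of domains.
\end{rem}

\section{Preliminaries}

\subsection{Continuous families and selections}\label{s1.1}
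Let $X$ be a topological space, and let $f:\D\times X\to E$ be analytic in the first variable. Since $\D$ is locally compact, $f$ is continuous if and only if the map $x\mapsto f(\cdot,x)\in\cO_E$ is continuous. If $f$ is also bounded, its Taylor coefficients are uniformly bounded continuous functions of $x$. Then $z\mapsto f(z,\cdot)$ is a bounded analytic function with values in the Banach space of bounded continuous functions on $X$.

So Corollary \ref{c0.2} follows from Theorem \ref{t0.1} by putting $g(\cdot,x):=g_{f(\cdot,x)}$. Its last assertion is the usual reformulation of the solvability of Bezout equations.

Let $\Sigma$ assign to each point $x$ of a metric space a non-empty subset $\Sigma(x)$ of a Banach space. The map $\Sigma$ is called \emph{lower semicontinuous} if $\dist(y,\Sigma(x'))\to0$ as $x'\to x$, for every $x$ and every $y\in\Sigma(x)$. This property is not affected by passing to closures. We use the following result \cite[Theorem 3.2$''$]{Mi}.

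\begin{thm}[Michael]\label{t1.1}
If $\Sigma$ is lower semicontinuous and the sets $\Sigma(x)$ are non-empty and convex, then there is a continuous map $\sigma$ with $\sigma(x)\in\overline{\Sigma(x)}$ for all $x$.
\end{thm}

Our Banach space will be the Bergman space $A^2_E$ of analytic functions $\D\to E$ that are square integrable with respect to area. Convergence in $A^2_E$ implies convergence in $\cO_E$.

\subsection{An auxiliary subharmonic function}
Fix $\delta\in(0,1]$, and put
\[
L:=\ln\delta^{-2},\qquad \e:=\frac1{3L+5},\qquad M:=\frac{17}{\delta^2}\ln\frac e\delta ,
\]
\[
\vf(\tau):=\e\,(3\tau+e^{-2\tau}),\qquad 0\le\tau\le L .
\]
Note that $\e\le1/5$ and $0\le\vf\le1$. For vectors $f,h\in E$ with $\delta\le|f|\le1$ define
\begin{equation}\label{1.1}
W(f,h):=\re\frac{\La h,f\Ra}{|f|^2}+a\,|f\wedge h|,
\end{equation}
where
\[
a:=\frac{e^{\vf(\tau)}}{\e\delta^2},\qquad \tau:=\ln\frac{|f|^2}{\delta^2}.
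\]
Geometrically, $W(f,\cdot)$ is the support function of a ball centered at $\bar f/|f|^2$ in the affine hyperplane $\{g:g\cdot f=1\}$.

\begin{lm}\label{l1.2}
The function $W$ has the following properties:
\begin{enumerate}
\item $W(f,\cdot)$ is convex and positively homogeneous, and $|W(f,h)|\le M|h|$;
\item $W(f,\la f)=\re\la$ for $\la\in\C$;
\item $|W(f,h)-W(f_1,h_1)|\le M|h-h_1|+C_\delta|f-f_1|\,|h|$.
\end{enumerate}
\end{lm}

\begin{proof}
The function $W(f,\cdot)$ is the sum of a real linear functional and a seminorm. Since $|f\wedge h|\le|f|\,|h|\le|h|$, the bound in (1) follows from
\[
\frac1\delta+a\le\frac{1+e\,(6\ln(1/\delta)+5)}{\delta^2}\le M .
\]
Property (2) is clear. By (1), $W$ is $M$-Lipschitz in $h$. The coefficients $|f|^{-2}$ and $a$ are Lipschitz functions of $|f|\in[\delta,1]$, and (3) follows.
\end{proof}

\begin{lm}\label{l1.3}
Let $f$ and $h$ be $E$-valued analytic functions in a plane domain, with $\delta\le|f|\le1$. Then $z\mapsto W(f(z),h(z))$ is subharmonic.
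\end{lm}

\begin{proof}
Put $s:=|f|^2$, $v:=f\wedge h$ and $w:=f\wedge f'$. The functions $v$ and $w$ are analytic. We regard $\tau=\ln(s/\delta^2)$ and $a$ as functions of $z$, and write $\vf'$, $\vf''$ for the derivatives of $\vf$ evaluated at $\tau(z)$. With
\[
p:=|\p\tau|,\qquad \kappa:=|w|/s,
\]
we have $\Delta\tau=\kappa^2$. Therefore
\begin{equation}\label{1.2}
\p\ln a=\vf'\,\p\tau,\qquad \Delta\ln a=\vf''p^2+\vf'\kappa^2 .
\end{equation}

For the first term in \eqref{1.1}, differentiation gives
\begin{equation}\label{1.3}
\db\,\frac{\La h,f\Ra}{s}=\frac{\La v,w\Ra}{s^2},\qquad
\Delta\,\frac{\La h,f\Ra}{s}=\frac{\La v'-2(\p\tau)v,\,w\Ra}{s^2}.
\end{equation}
If $v\equiv0$, then $W(f,h)$ is harmonic by \eqref{1.3}. Otherwise the zeros of $v$ are isolated. As $W(f,h)$ is continuous, it suffices to prove that $\Delta W(f,h)\ge0$ where $v\ne0$.

Let $\xi:=v'+2\vf'(\p\tau)v$. Since $\vf'>0$, it follows from \eqref{1.3} that
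\begin{equation}\label{1.4}
\Delta\re\frac{\La h,f\Ra}{s}\ge-\frac\kappa s\Bigl(|\xi|+2(1+\vf')p\,|v|\Bigr).
\end{equation}
For the second term in \eqref{1.1} we use the identities
\[
\p\ln(a|v|)=\frac{\La\xi,v\Ra}{2|v|^2},\qquad
\Delta\ln|v|=\frac{|\xi|^2|v|^2-|\La\xi,v\Ra|^2}{2|v|^4}.
\]
They yield
\begin{equation}\label{1.5}
\begin{aligned}
\Delta(a|v|)&=a|v|\Bigl(\Delta\ln a+\Delta\ln|v|+|\p\ln(a|v|)|^2\Bigr)\\
&\ge a|v|\,\Delta\ln a+\frac{a|\xi|^2}{4|v|}.
\end{aligned}
\end{equation}
Now add \eqref{1.4} and \eqref{1.5}, and use \eqref{1.2} together with
\[
\frac{a|\xi|^2}{4|v|}-\frac{\kappa|\xi|}{s}\ge-\frac{\kappa^2|v|}{as^2}.
\]
Writing $y:=1/(as)$, we obtain
\[
\Delta W(f,h)\ge a|v|\Bigl(\vf''p^2-2(1+\vf')\,y\,p\kappa+(\vf'-y^2)\kappa^2\Bigr).
\]
Here $y=\e e^{-\tau-\vf(\tau)}\le\e e^{-\tau}$, $\e\le\vf'\le3\e$ and $\vf''=4\e e^{-2\tau}>0$. Since $\e\le1/5$,
\[
\vf''(\vf'-y^2)\ge4(1-\e)\e^2e^{-2\tau}\ge(1+3\e)^2\e^2e^{-2\tau}\ge(1+\vf')^2y^2 .
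\]
Thus the quadratic form in $p$ and $\kappa$ is non-negative.
\end{proof}

\section{From subharmonicity to semicontinuity of the dual functional}

The boundary values of $f\in\cC_\delta$ satisfy $\delta\le|f|\le1$ a.e.\ on $\T$. So we can define
\[
Q(f,h):=\int_\T W(f,h)\,dm,\qquad h\in L^1_E .
\]
This functional is sublinear in $h$, and $|Q(f,h)|\le M\|h\|_1$.

We will restrict it to the spaces $Y_n:=z^{-n}H^1_E$, $n\ge-1$. A function $h\in Y_n$ extends analytically to $\D\setminus\{0\}$. For $0<r<1$ put
\[
Q_r(f,h):=\int_\T W\bigl(f(r\zeta),h(r\zeta)\bigr)\,dm(\zeta).
\]
As $r\to1$, we have $h(r\,\cdot)\to h$ in $L^1_E$ and $f(r\,\cdot)\to f$ boundedly a.e. So Lemma \ref{l1.2}(3) gives
\begin{equation}\label{2.1}
\lim_{r\to1}Q_r(f,h)=Q(f,h).
\end{equation}
If $h\in Y_{-1}=zH^1_E$, then $W(f,h)$ is subharmonic in the whole disc and vanishes at $0$. Hence
\begin{equation}\label{2.2}
Q(f,h)\ge0\qquad\text{for all }h\in Y_{-1}.
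\end{equation}

Convergence in $\cC_\delta$ does not imply convergence of boundary values in any $L^p$ norm. Nevertheless, $Q$ is lower semicontinuous in both variables jointly.

\begin{lm}\label{l2.1}
Let $n\ge0$ and let $f_j\to f$ in $\cC_\delta$. Let $h_j\in Y_n$, $\|h_j\|_1\le1$, and suppose that $\hat h_j(k)$ converges weakly in $E$ for every $k$. Then the limits are the Fourier coefficients of a function $h\in Y_n$ with $\|h\|_1\le1$, and
\[
Q(f,h)\le\liminf_{j\to\infty}Q(f_j,h_j).
\]
\end{lm}

\begin{proof}
All the coefficients $\hat h_j(k)$ have norm at most $1$. So the $h_j$ are uniformly bounded on each circle $r\T$, $0<r<1$, and they converge weakly at each point of $\D\setminus\{0\}$ to the sum $h$ of the limiting Laurent series. By Fatou's lemma and the weak lower semicontinuity of the norm, the means of $|z^nh|$ over the circles $r\T$ are at most $1$. Hence $h\in Y_n$ and $\|h\|_1\le1$.

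For fixed $z$ the function $W(f(z),\cdot)$ is convex and continuous, and so it is weakly lower semicontinuous. Since $f_j(z)\to f(z)$ in norm, Lemma \ref{l1.2}(3) shows that
\[
W(f(z),h(z))\le\liminf_{j}W(f_j(z),h_j(z)),\qquad 0<|z|<1 .
\]
The functions on the right are uniformly bounded on $r\T$, so by Fatou's lemma
\begin{equation}\label{2.3}
Q_r(f,h)\le\liminf_jQ_r(f_j,h_j),\qquad 0<r<1.
\end{equation}

By Lemma \ref{l1.3}, the function $W(f_j,h_j)$ is subharmonic in $\D\setminus\{0\}$. Therefore its circular mean $Q_r(f_j,h_j)$ is a convex function of $\ln r$. Let $1/2<r<1$ and $\theta:=\log_2(1/r)$. Convexity and \eqref{2.1} give
\[
\begin{aligned}
Q_r(f_j,h_j)&\le\theta\,Q_{1/2}(f_j,h_j)+(1-\theta)\,Q(f_j,h_j)\\
&\le Q(f_j,h_j)+\theta\,(2^n+1)M,
\end{aligned}
\]
because $|Q_{1/2}(f_j,h_j)|\le2^nM$ and $|Q(f_j,h_j)|\le M$. The error term does not depend on $j$. So \eqref{2.3} implies
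\[
Q_r(f,h)\le\liminf_jQ(f_j,h_j)+\theta\,(2^n+1)M .
\]
It remains to let $r\to1$ and use \eqref{2.1}.
\end{proof}

\section{Semicontinuity implies continuous dependence}

\subsection{Approximate solutions}
For $f\in\cC_\delta$ and $\eta\ge0$, let $S(f,\eta)$ be the set of all $g\in H^\infty_E$ such that
\begin{equation}\label{3.1}
\re\int_\T g\cdot h\,dm\le Q(f,h)+\eta\|h\|_1
\end{equation}
for every $h\in L^1_E$. This set is convex and increases with $\eta$.

\begin{lm}\label{l3.1}
If $g\in S(f,\eta)$, then $\|g\|_\infty\le M+\eta$ and $\|g\cdot f-1\|_\infty\le\eta$.
\end{lm}

\begin{proof}
The first bound holds because $Q(f,h)\le M\|h\|_1$. For the second, take $h=\la f$ with a scalar function $\la\in L^1$. By Lemma \ref{l1.2}(2), inequality \eqref{3.1} implies $\re\int_\T\la\,(g\cdot f-1)\,dm\le\eta\|\la\|_1$.
\end{proof}

\begin{lm}\label{l3.2}
Let $n\ge-1$. Suppose that $g_0\in H^\infty_E$ satisfies \eqref{3.1} for all $h\in Y_n$. Then there is $g\in S(f,\eta)$ such that $g-g_0\in z^{n+1}H^\infty_E$.
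\end{lm}

\begin{proof}
The right side of \eqref{3.1} is sublinear in $h$. By the Hahn--Banach theorem, the real linear functional $h\mapsto\re\int_\T g_0\cdot h\,dm$ extends from $Y_n$ to a functional on $L^1_E$ with the same majorant. The extension is bounded, so it has the form $\re\int_\T g\cdot h\,dm$ with $g\in L^\infty_E$. The functions $z^{-k}x$ with $k\le n$ and $x\in E$ belong to $Y_n$. Testing on them shows that $\hat g(k)=\hat g_0(k)$ for all $k\le n$.
\end{proof}

Taking $n=-1$ and $g_0=0$, we see from \eqref{2.2} that $S(f,0)\ne\varnothing$. This is the classical corona theorem. The next lemma says that each of its solutions in $S(f,0)$, and each approximate one, survives a small change of the data.

\begin{lm}\label{l3.3}
Let $g_0\in S(f,\eta)$, $\eta_1>\eta$ and $n\ge0$. Then for every $f_1\in\cC_\delta$ close enough to $f$ there is $g\in S(f_1,\eta_1)$ such that $g-g_0\in z^{n+1}H^\infty_E$.
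\end{lm}

\subsection{Proof of Theorem \ref{t0.1}}
Assume Lemma \ref{l3.3} for the moment, and put
\[
\Sigma(f):=\bigcup_{0\le\eta<1/20}S(f,\eta)\subset A^2_E,\qquad f\in\cC_\delta .
\]
These sets are non-empty and convex. Let $g_0\in S(f,\eta)$ with $\eta<1/20$, and apply Lemma \ref{l3.3} with some $\eta_1\in(\eta,1/20)$. For every $f_1$ near $f$ we get $g\in\Sigma(f_1)$ which, by Lemma \ref{l3.1} and the Schwarz lemma, satisfies
\[
|g(z)-g_0(z)|\le2(M+1)|z|^{n+1},\qquad z\in\D.
\]
The right side tends to $0$ in $L^2(\D)$ as $n\to\infty$. Hence $\Sigma$ is lower semicontinuous.

Theorem \ref{t1.1} provides a continuous map $\sigma:\cC_\delta\to A^2_E$ with $\sigma(f)\in\overline{\Sigma(f)}$. It is also continuous as a map into $\cO_E$. The bounds of Lemma \ref{l3.1} are preserved under pointwise convergence, so
\[
|\sigma(f)|\le M+\tfrac1{20},\qquad |\sigma(f)\cdot f-1|\le\tfrac1{20}\qquad\text{in }\D .
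\]
As in \cite{TW2}, we pass from an approximate solution to an exact one by division:
\[
g_f:=\frac{\sigma(f)}{\sigma(f)\cdot f}.
\]
Then $f\mapsto g_f$ is continuous, $g_f\cdot f\equiv1$, and
\[
|g_f|\le\frac{20M+1}{19}\le\frac{18}{\delta^2}\ln\frac e\delta .
\]
So the theorem will be proved once we establish Lemma \ref{l3.3}.

\begin{proof}[Proof of Lemma \ref{l3.3}]
By Lemma \ref{l3.2}, it is enough to show that for all $f_1$ close to $f$
\[
\re\int_\T g_0\cdot h\,dm\le Q(f_1,h)+\eta_1\|h\|_1\qquad\text{for all }h\in Y_n .
\]
If this fails, then by homogeneity there are $f_j\to f$ in $\cC_\delta$ and $h_j\in Y_n$, $\|h_j\|_1=1$, such that
\begin{equation}\label{3.2}
\re\int_\T g_0\cdot h_j\,dm>Q(f_j,h_j)+\eta_1 .
\end{equation}
Passing to a subsequence, we may assume that $\hat h_j(k)$ converges weakly for each $k$. Let $h$ be the function given by Lemma \ref{l2.1}. Since $g_0$ is analytic, only finitely many coefficients enter the left side of \eqref{3.2}:
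\[
\int_\T g_0\cdot h_j\,dm=\sum_{k=0}^n\hat g_0(k)\cdot\hat h_j(-k)\longrightarrow\int_\T g_0\cdot h\,dm .
\]
Lemma \ref{l2.1} and \eqref{3.2} now give
\[
\re\int_\T g_0\cdot h\,dm\ge Q(f,h)+\eta_1>Q(f,h)+\eta\|h\|_1 .
\]
This contradicts the assumption $g_0\in S(f,\eta)$.
\end{proof}

\section{Subhomogeneity implies the corona theorem}

This section contains the proof of the implication (1)$\implies$(2) of Theorem \ref{t0.3}.

\subsection{Matrix data}
We first extend Corollary \ref{c0.2} to matrices, using the argument with minors from \cite{Fu}.

\begin{lm}\label{l4.1}
Let $X$ be a topological space. Let $F$ be a bounded continuous $d\times n$ matrix function on $\D\times X$, analytic in $z$, with $F^*F\ge\delta^2I$. Then there is a bounded continuous $n\times d$ matrix function $G$ on $\D\times X$, analytic in $z$, with $GF\equiv I$.
\end{lm}

\begin{proof}
For each set $\alpha$ of $n$ rows, let $P_\alpha$ be the coordinate projection $\C^d\to\C^n$ that selects these rows, and let $f_\alpha:=\det(P_\alpha F)$. By the Cauchy--Binet formula, $\sum_\alpha|f_\alpha|^2=\det F^*F\ge\delta^{2n}$. After rescaling, Corollary \ref{c0.2} gives bounded continuous functions $g_\alpha$, analytic in $z$, with $\sum_\alpha g_\alpha f_\alpha=1$. Take
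\[
G:=\sum_\alpha g_\alpha\adj(P_\alpha F)\,P_\alpha ,
\]
where $\adj$ denotes the adjugate matrix.
\end{proof}

\subsection{Structure of subhomogeneous algebras}
We need some standard facts. Let $A$ be a unital $C^*$-algebra whose irreducible representations have dimension at most $n$. Every $C^*$-subalgebra of $A$ has the same property. Let $J$ be the intersection of the kernels of the irreducible representations of dimension less than $n$, with $J=A$ if there are none.

\begin{enumerate}
\item[(a)] All irreducible representations of $A/J$ have dimension less than $n$, and all those of $J$ have dimension exactly $n$; see \cite[Section 3.6]{Di}.

\item[(b)] Let $X$ be the locally compact space of irreducible representations $\pi:J\to M_n$, with the topology of pointwise convergence. Call a function $b:X\to M_n$ \emph{equivariant} if $b(U\pi U^*)=Ub(\pi)U^*$ for all unitary $U\in M_n$. Then evaluation, $\hat b(\pi):=\pi(b)$, is an isomorphism of $J$ onto the algebra $\hat J$ of continuous equivariant functions that vanish at infinity. This is the theorem of Fell \cite{Fe} and Tomiyama--Takesaki \cite{TT}.

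\item[(c)] If $A$ is separable, the quotient map $A\to A/J$ has a bounded linear right inverse. This follows from the Choi--Effros lifting theorem \cite{CE}, since $A/J$ is separable and nuclear.
\end{enumerate}

Let $B$ be the $C^*$-algebra of all bounded continuous equivariant functions on $X$. Clearly $\hat J$ is an ideal in $B$. Each $\pi\in X$ extends uniquely to $A$, and for $b\in A$ the function $\hat b(\pi):=\pi(b)$ is continuous on $X$. Indeed, given $\pi_0$, choose $c\in J$ with $\pi_0(c)=I$; then $\pi(b)=\pi(bc)\pi(c)^{-1}$ near $\pi_0$. So $b\mapsto\hat b$ is a unital $*$-homomorphism $A\to B$.

\subsection{Proof of the implication}
We use induction on the bound $n$ for the dimensions of irreducible representations. The case $n=0$, that of the zero algebra, is trivial.

Let $F_1,\dots,F_N\in H^\infty(A)$ satisfy \eqref{C}. Replacing $A$ by the unital $C^*$-algebra generated by their Taylor coefficients, we may assume that $A$ is separable. By (a) and the induction hypothesis, \eqref{B} is solvable in $H^\infty(A/J)$. Lifting a solution by (c), we get $G^1_k\in H^\infty(A)$ such that
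\[
R:=I-\sum_kG^1_kF_k\in H^\infty(J).
\]
If $J=0$, there is nothing more to prove.

Otherwise, apply Lemma \ref{l4.1} to the $Nn\times n$ matrix function on $\D\times X$ with blocks $\pi(F_k(z))$. We obtain bounded continuous functions $\Gamma_k:\D\times X\to M_n$, analytic in $z$, such that $\sum_k\Gamma_k(z,\pi)\pi(F_k(z))=I$. Average them with respect to the Haar probability measure on the unitary group:
\[
\widetilde\Gamma_k(z,\pi):=\int U^*\,\Gamma_k(z,U\pi U^*)\,U\,dU .
\]
The new functions are bounded, continuous, analytic in $z$ and equivariant in $\pi$. By Section \ref{s1.1} they belong to $H^\infty(B)$. They still satisfy $\sum_k\widetilde\Gamma_k\hat F_k=I$.

Since $\hat J$ is an ideal in $B$, fact (b) shows that $\hat R\,\widetilde\Gamma_k=\hat G^2_k$ for some $G^2_k\in H^\infty(J)$. The functions $\sum_kG^2_kF_k$ and $R$ take values in $J$ and have the same image in $B$, so they coincide. Thus $G_k:=G^1_k+G^2_k$ solves \eqref{B}. \qed

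\section{From large representations to a counterexample}

The implication (2)$\implies$(3) of Theorem \ref{t0.3} is trivial. It remains to show that (3) fails whenever $A$ is not subhomogeneous, which we assume throughout this section.

We treat a pair $(F_1,F_2)$ as a column $F$ and a pair $(G_1,G_2)$ as a row $G$, with their $C^*$-norms, and we write $\be$ for the column with entries $I$ and $0$. By a \emph{left inverse} of $F$ in a domain we mean a bounded analytic $G$ with $GF\equiv I$ there. The construction rests on the following lower bound from \cite{Tr2}.

\begin{thm}[Treil]\label{t5.1}
There is $\delta_0\in(0,1)$ with the following property. For every $R$ there are $n$ and an analytic $(n+1)\times n$ matrix function $\Theta$ in $\D$ such that $\delta_0^2I\le\Theta^*\Theta\le I$ and $\Theta$ has no left inverse of norm at most $R$.
\end{thm}

The next lemma transfers these matrices into $A$.

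\begin{lm}\label{l5.2}
For every $R$ there are $r\in(0,1)$ and a continuous function $\Psi:\overline\D\to A^2$, analytic in $\D$, such that
\begin{enumerate}
\item $\delta_0^2I\le\Psi^*\Psi\le\delta_0^{-2}I$ and $\Psi(1)=\be$;
\item $\Psi$ has no left inverse of norm at most $R$ in the disc $r\D$.
\end{enumerate}
\end{lm}

Here $A^2$ is the space of columns with two entries from $A$. Let us first show how the lemma yields a counterexample.

Map $\D$ conformally onto the upper half-plane $\C_+$, sending $1$ to $\infty$. Applying the lemma with $R=j$, we get analytic functions $\Psi_j$ in $\C_+$, $j=1,2,\dots$, with $\Psi_j(\la)\to\be$ as $\la\to\infty$. Choose $T_j\ge1$ so large that the half-disc $D_j:=\{\la\in\C_+:|\la|<T_j\}$ has two properties. First, $\Psi_j$ has no left inverse of norm at most $j$ in $D_j$. Second,
\begin{equation}\label{5.1}
\|\Psi_j(\la)-\be\|\le\delta_02^{-j-1},\qquad \la\in\C_+\setminus D_j .
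\end{equation}
Pick real numbers $x_j$ with $x_{j+1}-T_{j+1}>x_j+T_j$, and put
\[
F(\la):=\be+\sum_{j=1}^\infty\bigl(\Psi_j(\la-x_j)-\be\bigr).
\]

The half-discs $x_j+D_j$ are disjoint and tend to infinity, so the series converges locally uniformly by \eqref{5.1}. At each point, $F(\la)$ is within $\delta_0/2$ either of $\be$ or of one of the columns $\Psi_j(\la-x_j)$. Hence $F$ is bounded and $F^*F\ge(\delta_0/2)^2I$. Moreover,
\begin{equation}\label{5.2}
\sup_{\la\in D_j}\|F(x_j+\la)-\Psi_j(\la)\|
\le\sum_{i\ne j}\,\sup_{\la\in D_j}\|\Psi_i(x_j+\la-x_i)-\be\|\longrightarrow0
\end{equation}
as $j\to\infty$. Indeed, the $i$th term of the sum is at most $\delta_02^{-i-1}$, and for fixed $i$ it tends to $0$.

Suppose that $F$ has a left inverse $G$ in $\C_+$, and put $G^{(j)}(\la):=G(x_j+\la)$. By \eqref{5.2}, we have $\|G^{(j)}\Psi_j-I\|\le1/2$ in $D_j$ for large $j$. Then $(G^{(j)}\Psi_j)^{-1}G^{(j)}$ is a left inverse of $\Psi_j$ in $D_j$ of norm at most $2\|G\|_\infty$. This is impossible for $j\ge2\|G\|_\infty$. Transferring $F$ back to $\D$, we see that statement (3) fails.

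The proof of Lemma \ref{l5.2} will therefore finish the proof of Theorem \ref{t0.3}.

\begin{proof}[Proof of Lemma \ref{l5.2}]
Take $\Theta$ from Theorem \ref{t5.1} with $R/\delta_0$ in place of $R$, and add zero rows to make it a $2n\times n$ matrix. By Montel's theorem, there is $r<1$ such that $\Theta$ has no left inverse of norm at most $R/\delta_0$ in $r^2\D$.

Let $P:=(\Theta(r)^*\Theta(r))^{1/2}$, so that $\delta_0I\le P\le I$. Since $\Theta(r)P^{-1}$ is an isometry, there is a unitary $U\in M_{2n}$ with $U\Theta(r)P^{-1}=\be$. The function
\[
\Xi(z):=U\Theta(rz)P^{-1}
\]
is analytic in a neighborhood of $\overline\D$, and it satisfies $\Xi(1)=\be$ and $\delta_0^2I\le\Xi^*\Xi\le\delta_0^{-2}I$. If $G$ is a left inverse of $\Xi$ in $r\D$, then $P^{-1}G(z/r)U$ is a left inverse of $\Theta$ in $r^2\D$. So $\Xi$ has no left inverse of norm at most $R$ in $r\D$. Denote its two $n\times n$ blocks by $\Xi_1$ and $\Xi_2$.

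Since $A$ is not subhomogeneous, it has an irreducible representation $\pi$ on a space $H$ of dimension at least $n$. Fix an isometry $V:\C^n\to H$, and let $A_1$ be the $C^*$-algebra of all $b\in A$ such that $\pi(b)$ commutes with $VV^*$. By Kadison's transitivity theorem \cite[Section 2.8]{Di}, the $*$-homomorphism $b\mapsto V^*\pi(b)V$ maps $A_1$ onto $M_n$.

The cone $C_0((0,1],M_n)$ is projective \cite[Chapter 10]{Lo}: every $*$-homomorphism from it to a quotient of a $C^*$-algebra lifts to that algebra. Lift the evaluation at $t=1$ to $A_1$, and adjoin the unit. This gives a unital $*$-homomorphism
\[
\rho:\{b\in C([0,1],M_n):b(0)\in\C I\}\to A
\]
such that $\pi(\rho(b))V=Vb(1)$ for all $b$.

For $z\in\overline\D$ and $k=1,2$, the function $t\mapsto\Xi_k(1-t+tz)$ lies in the domain of $\rho$, because $\Xi_1(1)=I$ and $\Xi_2(1)=0$. Let $\Psi_k(z)$ be its image under $\rho$. The column $\Psi$ with entries $\Psi_1$, $\Psi_2$ is continuous in $\overline\D$ and analytic in $\D$. It satisfies (1), since $\rho$ is unital and preserves order.

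Finally, $\pi(\Psi_k(z))V=V\Xi_k(z)$. So if $G$ is a left inverse of $\Psi$ in $r\D$, then the row with entries $V^*\pi(G_k)V$ is a left inverse of $\Xi$ there, and its norm is no larger than that of $G$. This proves (2).
\end{proof}

\end{document}
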